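\documentclass{article}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Li}{\mathrm{Li}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\findemo}{\hfill$\Box$\medskip}

\title{Isogeny classes of abelian varieties from one bit per place}
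\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} By a theorem of Faltings, an abelian variety $A$ over a number field $K$ is determined up to isogeny by its Frobenius polynomials. For elliptic curves (Hall--Perucca) and for abelian varieties fully of type $\GSp$ (Ratazzi), it is enough to know which primes divide the point counts $\#A(\F_v)$. We prove that, for every abelian variety, it is enough to know \emph{how many} prime factors these integers have, counted with multiplicity. Even one binary digit of this number is enough. The position of the digit depends only on the dimension, not on $A$ or $K$, and our bound for it is optimal up to a constant factor. We also prove a joint Erd\H{o}s--Kac law for point counts. The proofs use Serre's theorems on homotheties and independence, and the recently established quasi-Riemann hypothesis for Dedekind zeta functions. They do not use the Mumford--Tate conjecture.

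\section{Introduction}

Faltings' theorem \cite{falt} recovers an abelian variety $A$ over a number field $K$, up to $K$-isogeny, from the characteristic polynomials of its Frobenius elements. A series of papers asks how much of this information can be discarded. The numbers of points $\#A(\F_v)$ over the residue fields are always enough \cite{hui}. Hall and Perucca \cite{hp} showed that, for elliptic curves, the sets of prime divisors of these numbers suffice. Ratazzi \cite{rat} proved the same for abelian varieties \emph{fully of type $\GSp$}, that is, with Galois image $\GSp_{2g}(\F_\ell)$ modulo every large prime $\ell$. Perucca \cite{per} treated products of such varieties, and T.~Hui \cite{hui} treated varieties with no repeated simple factor and with connected $\ell$-adic monodromy groups.

Each of these criteria records an unbounded amount of information at each place. We give a criterion which records a single bit, applies to all abelian varieties, and depends only on their dimension.

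\subsection{Counting prime factors}

Let $\Omega(n)$ be the number of prime factors of an integer $n\geq1$ counted with multiplicity, and let $\omega(n)$ be the number of distinct ones. For $m\geq2$ put
\[
b_m(n)=\begin{cases}0&\text{if the residue of $\Omega(n)$ modulo $m$ lies in }[0,m/2),\\ 1&\text{if it lies in }[m/2,m).\end{cases}
\]
Thus $(-1)^{b_2(n)}$ is the Liouville function, and $b_{2^{j+1}}(n)$ is the $j$-th binary digit of $\Omega(n)$.

By a \emph{place} we mean a finite place of good reduction for the varieties under discussion. We write $q_v=\#\F_v$, and densities of sets of places are natural densities with respect to $q_v$. For abelian varieties $A_i/K$, always assumed non-zero, we put $N_i(v)=\#A_i(\F_v)$.

\begin{defi}
Given $A_1,A_2/K$, let $S_\Omega$ be the set of places $v$ at which their reductions are not $\F_v$-isogenous. Let $S_\omega$ be the set of places at which the reductions do not have the same set of simple factors up to $\F_v$-isogeny.
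\end{defi}

For $f\in\{\Omega,\omega\}$ the set $S_f$ has a density $\delta_f$ (Lemma \ref{generic}). Clearly $f(N_1(v))=f(N_2(v))$ when $v\notin S_f$.

\subsection{Main results}

\begin{theo}\label{main}
There is an absolute constant $C_0$ with the following property. Let $g\geq1$ and $m\geq C_0g^7$ be integers, let $K$ be a number field, and let $A_1,A_2/K$ be abelian varieties of dimension at most $g$. Then $A_1$ and $A_2$ are $K$-isogenous if and only if
\[
b_m\big(\#A_1(\F_v)\big)=b_m\big(\#A_2(\F_v)\big)
\]
for a set of places of upper density greater than $1-1/(80g^2)$.
\end{theo}

In particular, the function $v\mapsto\Omega(\#A(\F_v))$ determines the $K$-isogeny class of any abelian variety $A/K$. So does its $j$-th binary digit, for any one $j\geq7\log_2g+\log_2C_0$.

\begin{rem}
The condition $m>g$ is necessary: if $E$ is any elliptic curve, then $b_m(\#E^m(\F_v))=0$ for all $v$. So the order of magnitude $\log g$ for the position of the digit cannot be improved.

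The theorem may be compared with the Frey--Mazur conjecture, which predicts that torsion of one fixed level $M$ determines the isogeny class of an elliptic curve over a fixed number field. No criterion of that kind can be uniform in $K$, since $A_1[M]$ and $A_2[M]$ become trivial over a finite extension. In Theorem \ref{main}, $m$ is independent of $K$.
\end{rem}

The next result says that accidental coincidences are rare.

\begin{theo}\label{cong}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. Let $K,A_1,A_2,g$ be as above, let $f\in\{\Omega,\omega\}$, $a\in\Z$ and $m\geq C(\varepsilon)g^7$. Then the set
\[
\{v\in S_f\ :\ f(N_1(v))-f(N_2(v))\equiv a \pmod m\}
\]
has upper density at most $\varepsilon\delta_f$. Consequently, for all $v$ outside a set of density zero, $f(N_1(v))=f(N_2(v))$ if and only if $v\notin S_f$.
\end{theo}

\begin{cor}\label{radical}
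Let $m\geq C(1/2)g^7$. If $\omega(N_1(v))\equiv\omega(N_2(v))\pmod m$ on a set of density one, then $N_1(v)$ and $N_2(v)$ have the same prime divisors at every place.
\end{cor}

So in the isogeny criteria of \cite{hp,rat,per,hui}, the set of prime divisors can be replaced by its cardinality modulo $m$. (Those criteria also allow one to look only at suitable infinite sets of primes, whereas we count all primes.)

When the monodromy groups are connected, as they are after a finite extension of $K$, we determine the limiting distribution.

\begin{theo}\label{EK}
Let $A_1,\dots,A_k/K$ be simple and pairwise non-isogenous, and suppose that the $\ell$-adic monodromy groups of their product are connected. Let $e_i^2$ be the dimension of $\End(A_i)\otimes\Q$ over its centre. As $v$ runs over the places with $q_v\leq x$ and $x\to\infty$, the vector
\[
\left(\frac{\omega(N_i(v))-\log\log q_v}{\sqrt{\log\log q_v}},\ \frac{\Omega(N_i(v))-e_i\log\log q_v}{e_i\sqrt{\log\log q_v}}\right)_{1\leq i\leq k}
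\]
converges in law to $(\xi_i,\xi_i)_{1\le i\le k}$, where the $\xi_i$ are independent standard Gaussian variables.
\end{theo}

Laws of this kind go back to Murty and Murty \cite{mm}. They were obtained for one elliptic curve by Y.-R.~Liu \cite{yrliu} and for one abelian variety with maximal monodromy by Bloom \cite{bloom}, under forms of the Riemann hypothesis in the non-CM case.

All our results depend on the zero-free half-plane for Dedekind zeta functions (Theorem \ref{qrh}), which we quote from preprints of 2026. Any fixed half-plane would do. We do not reach small values of $m$. In particular, we cannot decide whether the Liouville function of $\#E(\F_v)$ determines an elliptic curve $E$ up to isogeny.

\medskip
\noindent\textbf{Structure of the proof:} Section 2 collects what we need on Chebotarev's theorem and Galois images. We consider places with $q_v\leq x$, and call a prime \emph{small} if it is at most $x^{1/u}$. Theorems \ref{main} and \ref{cong} are proved in three steps.
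\begin{enumerate}
\item The valuations of the point counts at the small primes are almost independent, for some $u$ depending only on $g$.
\item Any difference between the Frobenius polynomials is visible in these valuations, with divergent total probability.
\item The remaining primes are too few to hide this difference modulo $m$.
\end{enumerate}
Step 1 (Section 3) is a version of Kubilius' model, proved with the block decomposition of the Brun--Hooley sieve \cite{fh}. Steps 2 and 3 occupy Section 4. Step 2 uses the familiar device of moving an eigenvalue to $1$ by a homothety. It needs no description of the Galois image: we count pairs $(v,\ell)$ in two ways, applying Chebotarev's theorem once to the division fields and once to splitting fields attached to the Frobenius polynomials. Section 5 proves Theorem \ref{EK}.

\section{Reminders on Chebotarev's theorem and Galois images}

The following theorem is due to Cureton and Thorner \cite[Theorem 1.1]{ct}. It builds on the work of OpenAI \cite{oai} over $\Q(\sqrt{-3})$; see also B.~Liu \cite{bliu}.

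\begin{theo}\label{qrh}
For every number field $F$, the function $\zeta_F(s)$ has no zero with $\mathrm{Re}(s)>31/32$.
\end{theo}

We write $d_F$ for the absolute discriminant of $F$. We need only a crude form of the resulting Chebotarev theorem; see also \cite{fsw}.

\begin{prop}\label{cheb}
Let $F/F_0$ be a Galois extension of number fields with group $G$. Let $\psi$ be a class function on $G$ with $|\psi|\leq1$ and mean $\overline\psi$. For $t\geq2$, summing over the unramified primes of $F_0$, we have
\[
\sum_{q_v\leq t}\psi(\Frob_v)=\overline\psi\,\Li(t)+O\Big(|G|\,t^{31/32}(\log t)\big(\log d_F+[F:\Q]\log t\big)\Big)
\]
with an absolute implied constant.
\end{prop}
\demo Use the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{lo}, truncated at height $t$, for each conjugacy class. By Theorem \ref{qrh} and the functional equation, the non-trivial zeros $\rho$ of $\zeta_F$ satisfy $1/32\leq\mathrm{Re}(\rho)\leq31/32$. Each unit interval of height up to $t$ contains $O(\log d_F+[F:\Q]\log t)$ of them. Hence $\sum|t^\rho/\rho|\ll t^{31/32}(\log t)(\log d_F+[F:\Q]\log t)$. The other error terms satisfy the same bound, and partial summation concludes.\findemo

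We shall combine this with Hensel's bound \cite[\S1]{serre81}:
\begin{equation}\label{hensel}
\log d_F\leq|G|\log d_{F_0}+[F:\Q]\Big(\log|G|+\sum\log p\Big),
\end{equation}
where $p$ runs over the primes below those that ramify in $F/F_0$.

\medskip
\noindent\textbf{Notation.} Fix abelian varieties $A_1,\dots,A_k/K$, their product $A$, and an integer $d\geq\dim A$. The letter $\ell$ denotes a prime, and $\rho_\ell$ is the representation of $G_K=\Gal(\bar K/K)$ on $T_\ell(A)$. From now on implied constants may depend on $K$, the $A_i$ and $d$. The constants called $C_0,C_1$ are absolute.

For $\sigma\in G_K$, let $P_{i,\ell}(\sigma;T)\in\Z_\ell[T]$ be its characteristic polynomial on $T_\ell(A_i)$, and let $P_\ell=\prod_iP_{i,\ell}$. For $\sigma=\Frob_v$ with $v\nmid\ell$ these are polynomials $P_{i,v},P_v\in\Z[T]$ independent of $\ell$. Their roots have modulus $\sqrt{q_v}$, and $P_{i,v}(1)=N_i(v)$. By Tate's theorem \cite{tate}, $v\in S_\Omega$ if and only if $P_{1,v}\neq P_{2,v}$, and $v\in S_\omega$ if and only if these polynomials have different sets of roots.

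The \emph{type} of a root of $P_v$, of $P_\ell(\sigma)$, or of $P_\ell(\sigma)\bmod\ell$ is the vector $\av=(a_i)\in\N^k$ of its multiplicities in the $k$ factors. Here $0\in\N$, and we put $|\av|=\sum a_i$. Finally let
\[
\n_\ell(\sigma)=\big(\ord_\ell P_{i,\ell}(\sigma;1)\big)_{i},\qquad \n_\ell(v)=\big(\ord_\ell N_i(v)\big)_i ,
\]
so that $\n_\ell(\Frob_v)=\n_\ell(v)$ for $v\nmid\ell$.

\begin{theo}[Serre]\label{serre}
There are a finite Galois extension $L/K$ and an integer $c\geq1$ such that, with $U_\ell=\rho_\ell(G_L)$:
\begin{enumerate}
\item the map $G_L\to\prod_\ell U_\ell$ is surjective;
\item $U_2$ is Zariski dense in the identity component $G^\circ$ of the Zariski closure of $\rho_2(G_K)$;
\item for every $\ell$, the group $U_\ell$ contains the homotheties $\mu^c$, $\mu\in\Z_\ell^\times$.
\end{enumerate}
\end{theo}
\demo By \cite{serre13}, the image of $G_K$ in $\prod_\ell\rho_\ell(G_K)$ has an open subgroup which is a product over $\ell$. The intersection of its conjugates is again such a product, and it is open and normal. Intersect its factor at $2$ with $G^\circ$, and let $L$ be the corresponding field. The third assertion is Serre's homothety theorem for $A/L$; see \cite[no.~136]{serreIV} and \cite{win}.\findemo

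Fix $\tau\in G_K$. We write $\Pb$ and $\E$ for probability and expectation when $\sigma$ is Haar distributed on $\tau G_L$. By Theorem \ref{serre}, \emph{the variables $\rho_\ell(\sigma)$ are independent}. Let $\mathcal P_\tau$ be the set of places $v\nmid2$, unramified in $L$, whose Frobenius class in $\Gal(L/K)$ is that of $\tau$. Up to finitely many places, the finitely many distinct sets $\mathcal P_\tau$ partition the places of $K$. Let $\E_x$ denote the average over the $v\in\mathcal P_\tau$ with $q_v\leq x$ and residue characteristic greater than $\sqrt x$. The last condition excludes only $O(\sqrt x)$ places.

\begin{lemma}\label{level}
Put $D=8d^2$. Let $n\leq\sqrt x$, and let $\psi$ be a class function on $\Gal(K(A[n])/K)$ with $|\psi|\leq1$. Then
\[
\E_x\psi(\Frob_v)=\E\psi(\sigma)+O(n^Dx^{-1/64}).
\]
\end{lemma}
\demo Take $F=L(A[n])$ and $G=\Gal(F/K)$. Then $|G|\ll n^{4d^2}$, and $\log d_F\ll|G|\log x$ by (\ref{hensel}). Apply Proposition \ref{cheb} to the indicator function of the class of $\tau$ in $\Gal(L/K)$, and to its product with $\psi$. Both errors are $O(n^Dx^{31/32}\log^2x)$. The function $\psi$ has the same mean on all the conjugates of $\tau G_L$, so taking the quotient gives the result.\findemo

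\begin{lemma}\label{homothety}
Let $\mu$ be Haar distributed on $\Z_\ell^\times$ and independent of $\sigma$. Then $\n_\ell(\sigma)$ has the same law as $\big(\ord_\ell P_{i,\ell}(\sigma;\mu^c)\big)_i$. In particular $\n_\ell$ is almost surely finite, and
\[
\Pb(\n_\ell\neq0)\ll\ell^{-1},\qquad\Pb(|\n_\ell|>2d)\ll\ell^{-2}.
\]
\end{lemma}
\demo The matrices $\rho_\ell(\sigma)$ and $\mu^{-c}\rho_\ell(\sigma)$ have the same law, which gives the first assertion. Now fix $\sigma$. The polynomial $P_\ell(\sigma;T^c)$ has finitely many roots, whence the finiteness. Let $j\in\{0,1\}$. If $\ord_\ell P_\ell(\sigma;\mu^c)>2dj$, then $\ord_\ell(\mu^c-\lambda)>j$ for some root $\lambda$ of $P_\ell(\sigma)$. This confines $\mu^c$ to at most $2d$ classes modulo $\ell^{j+1}$. For odd $\ell$ it confines $\mu$ to at most $2dc$ classes.\findemo

\begin{lemma}\label{generic}
There are an integer $\nu$ and a subset of $\mathcal P_\tau$ of relative density one, whose elements we call \emph{generic}, such that:
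\begin{enumerate}
\item $P_v$ has exactly $\nu$ distinct roots for every generic $v$;
\item $P_\ell(\sigma)$ has at most $\nu$ distinct roots for every $\ell$ and every $\sigma\in\tau G_L$;
\item if $k=2$ and $f\in\{\Omega,\omega\}$, then $S_f$ contains all the generic places or none of them.
\end{enumerate}
\end{lemma}
\demo Consider the irreducible variety $X=\rho_2(\tau)G^\circ$. For a point of $X$, consider the numbers of distinct eigenvalues on $T_2(A)$ and on each $T_2(A_i)$. These numbers are all maximal on a dense open subset $X'$. Let $\nu$ be the maximum of the first. If $k=2$, remove from $X'$ the locus where the two characteristic polynomials agree, unless they agree on all of $X$. Membership of $X'$ depends only on the characteristic polynomials. Call $v\in\mathcal P_\tau$ generic if a Frobenius element at $v$ chosen in $\tau G_L$ maps into $X'$.

Every open subgroup of $U_2$ is Zariski dense in $G^\circ$. So a non-zero regular function on $X$ restricts to an analytic function on $\rho_2(\tau)U_2$ which vanishes on no open set. Its zero set is closed of measure zero. By Chebotarev's theorem the non-generic places therefore have density zero.

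Assertions 1 and 3 now follow, since two polynomials have the same roots exactly when each has as many distinct roots as their product. Assertion 2 holds for Frobenius elements. These are dense in $\rho_\ell(\tau G_L)$, and having at most $\nu$ distinct roots is a closed condition.\findemo

\section{Independence of the small prime factors}

The bound for $\Pb(\n_\ell\neq0)$ in Lemma \ref{homothety} depends on $c$, hence on $A$. On average over $\ell$, the size of the point counts gives a bound depending only on $d$.

\begin{lemma}\label{kappa}
Put $\kappa=512\,d(D+1)+1$. For all sufficiently large $w$,
\[
\sum_{\sqrt w<\ell\leq w}\Pb(\n_\ell\neq0)\leq\kappa .
\]
\end{lemma}
\demo Take $x=w^{128(D+1)}$. By Lemma \ref{level}, the sum differs by $O(w^{D+1}x^{-1/64})=o(1)$ from the $\E_x$-average of the number of primes in $(\sqrt w,w]$ dividing $\#A(\F_v)$. Since $\#A(\F_v)\leq(\sqrt x+1)^{2d}\leq x^{2d}$, this number is at most $512\,d(D+1)$.\findemo

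\begin{theo}\label{kubilius}
There is an absolute constant $C_1$ with the following property. Let $r\geq1$ be an integer, $u=C_1rd^6$ and $y=x^{1/u}$. As $x\to\infty$,
\[
\Big|\E_x\prod_{\ell\leq y}\varphi(\n_\ell(v))-\prod_{\ell\leq y}\E\,\varphi(\n_\ell)\Big|\leq2^{-r}+o(1),
\]
uniformly over all functions $\varphi:\N^k\to\mathbb C$ with $|\varphi|=1$ and $\varphi(0)=1$.
\end{theo}
\demo Put $r_j=11\kappa+r+3+j$ for $j\geq0$, and $Y=y^{2r_0+2}$. Since $\kappa$ and $D(2d+1)$ are at most absolute multiples of $d^3$, we can choose $C_1$ so that
\begin{equation}\label{Y}
Y^{2+D(2d+1)}\leq x^{1/128}.
\end{equation}

\emph{Truncation.} Let $\eta>0$. By Lemma \ref{homothety}, there are integers $z$ and $t$ such that $\sum_\ell\Pb(|\n_\ell|>t_\ell)\leq\eta$, where $t_\ell=t$ for $\ell\leq z$ and $t_\ell=2d$ for $\ell>z$. We take $z$ so large that Lemma \ref{kappa} holds for $w\geq z$. Put $\varphi_\ell=\varphi(\n_\ell)$ if $|\n_\ell|\leq t_\ell$, and $\varphi_\ell=1$ otherwise. Both $\varphi_\ell$ and the condition $|\n_\ell|>t_\ell$ depend only on the conjugacy class of the action on $A[\ell^{t_\ell+1}]$. By Lemma \ref{level} and (\ref{Y}), replacing each $\varphi(\n_\ell)$ by $\varphi_\ell$ changes each of the two terms in the statement by at most $2\eta+o(1)$. By independence, and since $\eta$ is arbitrary, it suffices to show that
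\begin{equation}\label{goal}
|\E_x\Phi-\E\Phi|\leq2^{-r}+o(1),\qquad\text{where }\Phi=\prod_{\ell\leq y}\varphi_\ell .
\end{equation}

\emph{Blocks.} Let $I_j$ be the set of primes $\ell>z$ with $y^{2^{-j-1}}<\ell\leq y^{2^{-j}}$. Put $\Phi_j=\prod_{\ell\in I_j}\varphi_\ell$, and $h_S=\prod_{\ell\in S}(\varphi_\ell-1)$ for $S\subset I_j$. Define
\[
Q_j=\sum_{S\subset I_j,\ |S|<r_j}h_S,\qquad
R_j=2^{r_j}\sum_{S\subset I_j,\ |S|=r_j}\ \prod_{\ell\in S}\mathbf 1_{\n_\ell\neq0}.
\]
In the expansion $\Phi_j=\sum_Sh_S$, group the sets with at least $r_j$ elements according to their $r_j$ largest elements. This gives
\[
\Phi_j-Q_j=\sum_{|S|=r_j}h_S\prod_{\ell\in I_j,\ \ell<\min S}\varphi_\ell ,
\]
and so $|\Phi_j-Q_j|\leq R_j$. Put $Q=\prod_{\ell\leq z}\varphi_\ell\cdot\prod_jQ_j$ and $R=\prod_j(1+R_j)-1$. As $|\Phi_j|=1$, we get $|\Phi-Q|\leq R$.

\emph{Comparison.} Expand $Q$ and $R$. Their terms are indexed by squarefree integers $n$ composed of at most $r_j$ primes from each $I_j$. Since $\sum_jr_j2^{-j}=2r_0+2$, we have $n\leq Y$. The term of index $n$ is bounded by $2^{\omega(n)}\leq n$. It is a class function of the action on $A[Mn^{2d+1}]$, where $M=\prod_{\ell\leq z}\ell^{t+1}$ does not depend on $x$. By Lemma \ref{level} and (\ref{Y}),
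\[
|\E_xQ-\E Q|+|\E_xR-\E R|\ll M^Dx^{-1/128}=o(1).
\]
Hence $|\E_x\Phi-\E\Phi|\leq2\,\E R+o(1)$. By independence and Lemma \ref{kappa},
\[
\E R_j\leq\frac{(2\kappa)^{r_j}}{r_j!}\leq\Big(\frac{2e\kappa}{r_j}\Big)^{r_j}\leq2^{-r_j}.
\]
Therefore $\E R\leq\exp(2^{1-r_0})-1\leq2^{2-r_0}\leq2^{-r-1}$, which proves (\ref{goal}).\findemo

\section{Proof of Theorems \ref{main} and \ref{cong}}

Theorem \ref{kubilius} is step 1. We carry out the other two.

\subsection{Proof of step 2}

Call $\sigma\in\tau G_L$ \emph{$\ell$-regular} if $P_\ell(\sigma)\bmod\ell$ has $\nu$ distinct roots in $\bar\F_\ell$.

\begin{lemma}\label{regular}
Let $\ell\nmid c$ and let $\sigma$ be $\ell$-regular. Let $\mu_0\in\F_\ell^\times$ be such that $\mu_0^c$ is a root of $P_\ell(\sigma)\bmod\ell$, of type $\av$. Then the set of $\mu\equiv\mu_0\pmod\ell$ with $\big(\ord_\ell P_{i,\ell}(\sigma;\mu^c)\big)_i=\av$ has measure $1/\ell$ in $\Z_\ell^\times$.
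\end{lemma}
\demo By Lemma \ref{generic}, reduction is a bijection from the roots of $P_\ell(\sigma)$ to those of $P_\ell(\sigma)\bmod\ell$. Hence it preserves types. Let $\lambda$ be the root above $\mu_0^c$. Its conjugates over $\Q_\ell$ have the same reduction, so $\lambda\in\Z_\ell$. For $\mu\equiv\mu_0$, the vector of valuations is $\ord_\ell(\mu^c-\lambda)\,\av$. The map $\mu\mapsto\mu^c$ is a measure-preserving bijection from the residue class $\mu_0$ onto $\lambda+\ell\Z_\ell$. So the required measure is $\frac1{\ell-1}(1-\frac1\ell)=\frac1\ell$.\findemo

\begin{prop}\label{diverge}
Let $\mathcal T\subset\N^k$. Suppose that, for every generic $v$, the polynomial $P_v$ has a root whose type lies in $\mathcal T$. Then
\[
\sum_\ell\Pb(\n_\ell\in\mathcal T)=\infty .
\]
\end{prop}
\demo Let $\mathcal E_\ell$ be the event that $\sigma$ is $\ell$-regular and that $P_\ell(\sigma)\bmod\ell$ has a root in $(\F_\ell^\times)^c$ with type in $\mathcal T$. It depends only on the characteristic polynomials modulo $\ell$. By Lemmas \ref{homothety} and \ref{regular}, $\Pb(\n_\ell\in\mathcal T)\geq\Pb(\mathcal E_\ell)/\ell$ for $\ell\nmid c$. With $x=w^{128(D+1)}$, Lemma \ref{level} gives
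\begin{equation}\label{double}
\sum_{\sqrt w<\ell\leq w}\frac{\Pb(\mathcal E_\ell)}{\ell}=\E_x\sum_{\substack{\sqrt w<\ell\leq w\\ \mathcal E_\ell\text{ holds at }\Frob_v}}\frac1\ell\ +o(1).
\end{equation}

Fix a generic $v$ occurring in this average. Let $F_v$ be the splitting field of $P_v(T^c)$ over $\Q$. Its degree is at most $n_0=(2dc)!$. Let $\Delta_v=\prod(\alpha-\beta)$, the product being over ordered pairs of distinct roots of $P_v(T^c)$. This is a non-zero integer with $\log|\Delta_v|\ll\log x$, and $F_v$ is unramified outside $\Delta_v$. So $\log d_{F_v}\ll\log x$ by (\ref{hensel}).

Suppose that $\ell\leq w$ splits completely in $F_v$ and does not divide $\Delta_v$. We claim that $\mathcal E_\ell$ holds at $\Frob_v$. Reduce modulo a prime of $F_v$ above $\ell$. Every root of $P_v$ reduces to a $c$-th power in $\F_\ell$, which is non-zero since $v\nmid\ell$. If $\lambda=\alpha^c$ and $\lambda'$ are distinct roots of $P_v$, then $\lambda-\lambda'=\prod_{\beta^c=\lambda'}(\alpha-\beta)$ is a unit at $\ell$. So the $\nu$ roots of $P_v$ stay distinct and keep their types. This proves the claim.

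Now apply Proposition \ref{cheb} to $F_v/\Q$. For $t\leq w$, the number of completely split primes up to $t$ is $\Li(t)/[F_v:\Q]+O(t^{31/32}\log^2w)$, uniformly in $v$. Only $O(1)$ primes greater than $\sqrt w$ divide $\Delta_v$. By partial summation, the inner sum in (\ref{double}) is at least $(\log2)/n_0-o(1)$, uniformly in $v$. The generic places have relative density one, so the left side of (\ref{double}) is at least $(\log2)/n_0-o(1)$ as $w\to\infty$. Hence $\sum_\ell\Pb(\mathcal E_\ell)/\ell$ diverges.\findemo

\subsection{Proof of step 3}

We now take $k=2$ and $d=2g$. For $\av\in\N^2$ put $\av^\Omega=\av$ and $\av^\omega=(\min(1,a_1),\min(1,a_2))$. Write $\mathrm e(t)=\exp(2\pi\sqrt{-1}\,t)$.

\begin{prop}\label{fourier}
Let $f\in\{\Omega,\omega\}$ and $\mathbf t=(t_1,t_2)\in\R^2$. Suppose that, for every generic $v$, the polynomial $P_v$ has a root whose type $\av$ satisfies $\mathbf t\cdot\av^f\notin\Z$. Then for every integer $r\geq1$,
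\[
\limsup_{x\to\infty}\big|\E_x\,\mathrm e\big(t_1f(N_1(v))+t_2f(N_2(v))\big)\big|\leq2^{-r}+4\pi C_1r(2g)^7\max(|t_1|,|t_2|).
\]
\end{prop}
\demo Let $\varphi(\av)=\mathrm e(\mathbf t\cdot\av^f)$. The quantity being averaged is $\prod_\ell\varphi(\n_\ell(v))$. Let $u$ and $y$ be as in Theorem \ref{kubilius}. The integer $N_1(v)N_2(v)\leq x^{2d}$ has at most $2du$ prime factors greater than $y$, counted with multiplicity. So removing the factors with $\ell>y$ changes the product by at most $4\pi du\max|t_i|$. This is the second term of the bound.

By Theorem \ref{kubilius} it remains to show that $\prod_\ell|\E\varphi(\n_\ell)|=0$. Let $\mathcal T$ be the finite set of $\av$ with $|\av|\leq2d$ and $\varphi(\av)\neq1$. Let $\gamma=\min_{\av\in\mathcal T}(1-\mathrm{Re}\,\varphi(\av))>0$. If $\n_\ell'$ is an independent copy of $\n_\ell$, then
\[
|\E\varphi(\n_\ell)|^2=\E\,\mathrm{Re}\big(\varphi(\n_\ell)\overline{\varphi(\n_\ell')}\big)\leq1-\gamma\,\Pb(\n_\ell\in\mathcal T)\,\Pb(\n_\ell=0).
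\]
We have $\Pb(\n_\ell=0)\to1$ by Lemma \ref{homothety}, so Proposition \ref{diverge} concludes.\findemo

\noindent\textbf{Proof of Theorem \ref{main}.} Isogenous varieties have the same point counts. Suppose then that $A_1$ and $A_2$ are not $K$-isogenous. We first note that
\begin{equation}\label{rajan}
\delta_\Omega\geq1/(8g^2).
\end{equation}
If the dimensions differ, then $\delta_\Omega=1$. Otherwise the two rational Tate modules are semisimple and non-isomorphic, by \cite{falt}. Two semisimple $\ell$-adic representations of dimension $n$, unramified almost everywhere, are isomorphic if their Frobenius traces agree on a set of upper density greater than $1-1/(2n^2)$ (Rajan \cite[Theorem 1]{rajan}). This gives (\ref{rajan}).

Fix $\tau$ such that the generic places of $\mathcal P_\tau$ lie in $S_\Omega$. Put $\theta_i=2\pi\Omega(N_i(v))/m$ and $s=\sin\theta_1\sin\theta_2$. If the two bits agree, then $0\leq s\leq1$. Hence the indicator function of $b_m(N_1(v))\neq b_m(N_2(v))$ is at least
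\begin{align*}
\frac{s^2-s}2=\frac18&-\frac{\cos(\theta_1-\theta_2)-\cos(\theta_1+\theta_2)}4-\frac{\cos2\theta_1+\cos2\theta_2}8\\
&+\frac{\cos(2\theta_1-2\theta_2)+\cos(2\theta_1+2\theta_2)}{16}.
\end{align*}
Let $\mathbf h$ be one of the six frequencies $(1,\pm1)$, $(2,0)$, $(0,2)$, $(2,\pm2)$. For generic $v$, the polynomials $P_{1,v}$ and $P_{2,v}$ are distinct and non-constant. So some root of $P_v$ has a type $\av$ with $0<|\mathbf h\cdot\av|\leq8g$. If $m>8g$, Proposition \ref{fourier} therefore applies to $\mathbf t=\mathbf h/m$. Take $r=7$, and choose $C_0>8$ so that its bound is at most $1/40$ whenever $m\geq C_0g^7$.

The coefficients of the six cosines have absolute values summing to $7/8$. So the bits differ on a subset of $\mathcal P_\tau$ of lower relative density at least $1/8-1/40=1/10$. Summing over these sets $\mathcal P_\tau$, we find that the bits differ on a set of lower density at least $\delta_\Omega/10\geq1/(80g^2)$.\findemo

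\noindent\textbf{Proof of Theorem \ref{cong}.} Fix $\tau$ such that the generic places of $\mathcal P_\tau$ lie in $S_f$, and put $Z(v)=f(N_1(v))-f(N_2(v))$. For an integer $J\geq2$, the indicator function of $Z\equiv a\pmod m$ is at most $\big|J^{-1}\sum_{0\leq h<J}\mathrm e(h(Z-a)/m)\big|^2$. Its average is therefore at most
\[
\frac1J+\max_{0<|h|<J}\big|\E_x\,\mathrm e(hZ/m)\big|.
\]
For generic $v$, some root of $P_v$ has a type $\av$ with $0<|(1,-1)\cdot\av^f|\leq2g$. If $m>2gJ$, Proposition \ref{fourier} applies to $\mathbf t=(h,-h)/m$. It bounds the upper limit of the last display by
\[
J^{-1}+2^{-r}+4\pi C_1r(2g)^7J/m .
\]
Choose $J$ and $r$, and then $C(\varepsilon)$, in terms of $\varepsilon$ so that this is at most $\varepsilon$. Summing over the sets $\mathcal P_\tau$ gives the first assertion. The second follows by taking $a=0$ and letting $\varepsilon\to0$, since an equality implies a congruence to every modulus.\findemo

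\noindent\textbf{Proof of Corollary \ref{radical}.} Theorem \ref{cong} gives $\delta_\omega\leq\delta_\omega/2$, so $\delta_\omega=0$. Fix $\ell$. The condition that each of $P_{1,\ell}(\sigma)$ and $P_{2,\ell}(\sigma)$ divides the $2g$-th power of the other is closed. It holds at the Frobenius elements of a set of places of density one, hence for all $\sigma\in G_K$. As $\ell$ is arbitrary, $S_\omega$ is empty. So at each place the two reductions have the same simple factors, and their orders have the same prime divisors.\findemo

\section{Proof of Theorem \ref{EK}}

We return to the notation of Section 2, under the hypotheses of Theorem \ref{EK}. Let $Z_i$ be the centre of $\End(A_i)\otimes\Q$, and let $s_i(\ell)$ be the number of embeddings $Z_i\to\Q_\ell$. Let $\av_i\in\N^k$ be $e_i$ times the $i$-th basis vector.

\subsection{The local laws}

We use the following known facts; the first and third are collected in \cite[\S2]{hui}.
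\begin{itemize}
\item[(a)] For large $\ell$, the Zariski closure $\mathcal G$ of $\rho_\ell(G_K)$ in $\GL(T_\ell(A))$ is a reductive group scheme over $\Z_\ell$ with connected special fibre $H$. The Galois image modulo $\ell$ has index in $H(\F_\ell)$ bounded independently of $\ell$ (Serre \cite{serreIV}, Wintenberger \cite{win}).
\item[(b)] The character lattice of a maximal torus of $\mathcal G_{\bar\Q_\ell}$, together with its multiset of weights on $T_\ell(A)$, is independent of $\ell$ (Serre \cite[no.~133]{serreIV}).
\item[(c)] Every irreducible constituent of $T_\ell(A)\otimes\bar\Q_\ell$ is minuscule. That is, its weights form one orbit of the Weyl group $W$. They then have multiplicity one and pair with coroots to $0$ or $\pm1$ (Pink \cite{pink}).
\end{itemize}

\begin{prop}\label{local}
We have $\Pb(\n_\ell=\av_i)=s_i(\ell)/\ell+O(\ell^{-2})$ for each $i$, and
\[\Pb\big(\n_\ell\notin\{0,\av_1,\dots,\av_k\}\big)=O(\ell^{-2}).\]
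\end{prop}
\demo We may assume that $\ell$ is large. By \cite{falt}, $T_\ell(A_i)\otimes\bar\Q_\ell=\bigoplus_\iota V_{i,\iota}^{\oplus e_i}$, where $\iota$ runs over the embeddings $Z_i\to\bar\Q_\ell$ and the $V_{i,\iota}$ are irreducible and pairwise non-isomorphic. By (c) their sets of weights are disjoint $W$-orbits. Each maximal torus of $H$ lifts to $\mathcal G$. This identifies the weights in the two characteristics, compatibly with Frobenius. The orbit attached to $(i,\iota)$ is Frobenius-stable if and only if $\iota(Z_i)\subset\Q_\ell$. By (b), the number of distinct weights is the integer $\nu$ of Lemma \ref{generic}. So for $\ell$-regular $\sigma$, every eigenvalue on $A_i[\ell]$ has type $\av_i$.

Let $\psi_i(\sigma)\leq2dc$ be the number of $\mu_0\in\F_\ell^\times$ such that $\mu_0^c$ is an eigenvalue of $\sigma$ on $A_i[\ell]$. By Lemmas \ref{homothety} and \ref{regular}, it suffices to prove that
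\begin{equation}\label{twofacts}
\Pb(\sigma\text{ is not $\ell$-regular})=O(\ell^{-1}),\qquad\E\psi_i=s_i(\ell)+O(\ell^{-1}).
\end{equation}

Let $\Gamma$ and $\Gamma'$ be the images of $G_L$ and $\tau G_L$ in $H(\F_\ell)$. Let $H^{sc}$ be the simply connected cover of the derived group of $H$. The image $H^+$ of $H^{sc}(\F_\ell)$ is generated by elements of $\ell$-power order. Since $\Gamma$ has bounded index, it contains $H^+$.

Let $T$ be a maximal $\F_\ell$-torus of $H$, with preimage $T^{sc}$ in $H^{sc}$. The fibres of the product map $T\times H^{sc}\to H$ are torsors under $T^{sc}$, so $H(\F_\ell)=T(\F_\ell)H^+$ by Lang's theorem. Thus $H(\F_\ell)/H^+$ is abelian and $\Gamma'$ is stable under conjugation. Moreover $T(\F_\ell)\cap\Gamma'$ is a coset of $T(\F_\ell)\cap\Gamma$, whose index in $T(\F_\ell)$ is $[H(\F_\ell):\Gamma]$.

\medskip
\noindent\textbf{Fact:} If a weight $\chi$ of $T$ is defined over $\F_\ell$, then $\chi(T(\F_\ell)\cap\Gamma)=\F_\ell^\times$.

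\medskip
Suppose first that $\chi$ pairs non-trivially with a coroot. By (c) it is then a primitive character of $T^{sc}$, so its kernel there is a torus. Lang's theorem gives $\chi(T^{sc}(\F_\ell))=\F_\ell^\times$, which suffices.

Otherwise $\chi$ is the weight of a one-dimensional constituent, and extends to a character of $H$. This character is trivial on $H^+$, so $\chi(T(\F_\ell)\cap\Gamma)=\chi(\Gamma)$. As a character of $G_L$, it is a Jordan--H\"older factor of $A[\ell]$. By Raynaud \cite[Corollaire 3.4.4]{ray}, its restriction to each inertia group above $\ell$ is trivial or cyclotomic. If one of these restrictions is cyclotomic, then $\chi(\Gamma)=\F_\ell^\times$. If none is, then $\chi$ is unramified at all finite places of a fixed extension of $L$ over which $A$ is semistable, so it has bounded order. This is impossible for large $\ell$, since the homotheties give $\chi(\Gamma)\supset(\F_\ell^\times)^c$. The Fact follows.

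\medskip
Call an element of $H(\F_\ell)$ regular if it has $\nu$ distinct eigenvalues. The eigenspaces of its semisimple part are then the weight spaces of a maximal torus, so the centraliser of that semisimple part is this torus. Hence a regular element is semisimple and its centraliser is a maximal $\F_\ell$-torus. For $w\in W$, let $T_w$ be the twist by $w$ of a fixed maximal torus. Counting regular elements torus by torus gives Weyl's formula: a class function supported on regular elements has mean on $H(\F_\ell)$ equal to the average over $w\in W$ of its means on the groups $T_w(\F_\ell)$.

A non-regular element of $T_w(\F_\ell)$ is killed by the quotient of two distinct weights and by all Frobenius conjugates of that quotient. So it lies in one of boundedly many $\F_\ell$-subgroups of $T_w$ of smaller dimension. By (b), these have boundedly many components. The non-regular elements therefore form a proportion $O(\ell^{-1})$ of $T_w(\F_\ell)$. By Weyl's formula the same holds in $H(\F_\ell)$, hence in $\Gamma'$. This is the first half of (\ref{twofacts}).

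For regular $t\in T_w(\F_\ell)$, an eigenvalue $\chi(t)$ lies in $\F_\ell$ if and only if the weight $\chi$ is defined over $\F_\ell$. For such $\chi$, the Fact shows that $\#\{\mu_0:\mu_0^c=\chi(t)\}$ has mean $1$ on $T_w(\F_\ell)\cap\Gamma'$. Up to $O(\ell^{-1})$, then, $\E\psi_i$ is the average over $w$ of the number of weights of $A_i[\ell]$ fixed by the $w$-twisted Frobenius. A Frobenius-stable $W$-orbit contributes exactly $1$ to this average, and any other orbit contributes $0$. The total is $s_i(\ell)$.\findemo

\subsection{The limit law}

Put $\Lambda=\log\log x$. Fix real numbers $\alpha_i,\beta_i$, put $\gamma_i=\alpha_i+\beta_i$, and let
\[
\varphi(\av)=\exp\Big(\frac{\sqrt{-1}}{\sqrt\Lambda}\sum_i\big(\alpha_i\min(1,a_i)+\beta_ia_i/e_i\big)\Big).
\]
By Proposition \ref{local},
\[
\E\varphi(\n_\ell)=1+\sum_i\frac{s_i(\ell)}{\ell}\Big(\exp\big(\sqrt{-1}\,\gamma_i/\sqrt\Lambda\big)-1\Big)+\epsilon_\ell(x),
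\]
with $\epsilon_\ell(x)\ll\ell^{-2}$. For fixed $\ell$ we have $\epsilon_\ell(x)\to0$ as $x\to\infty$, because $\n_\ell$ is almost surely finite. Hence $\sum_\ell|\epsilon_\ell(x)|\to0$.

Fix $r$, and let $y$ be as in Theorem \ref{kubilius}. Mertens' theorem for $Z_i$ gives $\sum_{\ell\leq y}s_i(\ell)/\ell=\Lambda+O_r(1)$. Therefore
\[
\prod_{\ell\leq y}\E\varphi(\n_\ell)=\exp\Big(\sqrt{-1}\,\sqrt\Lambda\sum_i\gamma_i-\frac12\sum_i\gamma_i^2+o(1)\Big).
\]
The $O_r(1)$ prime factors of $\#A(\F_v)$ greater than $y$ change $\prod_\ell\varphi(\n_\ell(v))$ by $o(1)$. Applying Theorem \ref{kubilius} and letting $r\to\infty$, we obtain
\[
\E_x\exp\Big(\frac{\sqrt{-1}}{\sqrt\Lambda}\sum_i\Big(\alpha_i\big(\omega(N_i(v))-\Lambda\big)+\beta_i\Big(\frac{\Omega(N_i(v))}{e_i}-\Lambda\Big)\Big)\Big)\longrightarrow\exp\Big(-\frac12\sum_i(\alpha_i+\beta_i)^2\Big).
\]
The limit is the characteristic function of $(\xi_i,\xi_i)_i$, and it does not depend on $\tau$. For the places in the average, $\log\log q_v=\Lambda+O(1)$. L\'evy's continuity theorem now gives Theorem \ref{EK}.\hfill$\Box$

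\end{document}
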